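\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\sf E}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\lt}{\rightsquigarrow}
\newcommand{\vp}{\varphi}

\begin{document}

\title{On the Number of Posets with a Given Cover Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest number of posets having the same $n$-vertex
cover graph is $n^{\Theta(n)}$: it is at least $n^{(3/17-o(1))n}$ and at
most $n^{(1/4+o(1))n}$. This answers a question of Ilinca and Kahn, up to
the constant in the exponent.
\end{abstract}

\section{Introduction}

The {\em cover graph} of a poset has an edge $xy$ whenever $x<y$ and no
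element lies strictly between $x$ and $y$. The posets with cover graph $G$
correspond to the {\em diagram orientations} of $G$, that is, the acyclic
orientations in which the ends of an edge are never joined by a directed
path of length at least 2. Write $f(n)$ for the largest number of diagram
orientations of a graph on $n$ vertices.

Any acyclic orientation is induced by an ordering of the vertices, so
$f(n)\le n!$, while a tree shows that $f(n)\ge 2^{n-1}$. The bound $n!$ was
used by Bollob\'as, Brightwell and Leader \cite{BBL}, and again by Ilinca
and Kahn \cite{IK}, in counting 2-SAT functions. The paper \cite{IK} ends
with two problems. The first, on the number of $k$-SAT functions for fixed
$k$, was solved by Balogh, Dong, Lidick\'y, Mani and Zhao \cite{BDLMZ}. The
second is to estimate $f(n)$. The best earlier lower bound we know of, due
to Brightwell and reported in \cite{IK}, is $(c\log n/\log\log n)^n$, which
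leaves $\log f(n)$ anywhere between $n\log\log n$ and $n\log n$ in order of
magnitude. Here we show that the second of these is correct.

\begin{thm}\label{main}
\[
n^{(3/17-o(1))n}\le f(n)\le n^{(1/4+o(1))n}.
\]
\end{thm}

\noindent
We have not been able to determine the constant in the exponent.

One consequence is that the crude bound used in \cite{BBL,IK} has the right
form. Those papers encode an ``elementary'' 2-SAT function as a self-dual
poset on the $2n$ literals, and then record its cover graph as a red-blue
graph on $n$ vertices. Placing any poset on the positive literals and its
dual on the negative ones, we see that the largest number of such functions
with the same red-blue graph is between $f(n)$ and $f(2n)$, and so is
$n^{\Theta(n)}$.

For graphs that are not too dense we can be more precise. Two orientations
with the same outdegrees differ on a union of directed cycles. So, as in
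\cite{MT}, a graph with $n$ vertices and $e$ edges has at most
\begin{equation}\label{acyc}
\prod_v (d(v)+1)\le (2e/n+1)^n
\end{equation}
acyclic orientations. The lower bound in Theorem \ref{main} is the case
$d=n^{3/17}$ of the following statement, which says that over a wide range
(\ref{acyc}) is about right even for diagram orientations.

\begin{thm}\label{sparse}
If $d=d(n)\to\infty$ and $d\le n^{3/17}$, then the largest number of diagram
orientations of a graph with $n$ vertices and at most $dn$ edges is
$d^{(1+o(1))n}$.
\end{thm}

Both bounds come from a problem on points and lines. Up to a negligible
factor, we may assume that $G$ is a point-line incidence graph, that the
points are few and come in a fixed order, and that the only choice to be made
is where each line is inserted among its own points.

The construction starts from the use of convexity to make paths in a lattice
unique, as in work of Hesse \cite{Hesse}, Coppersmith and Elkin \cite{CE},
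and Abboud and Bodwin \cite{AB} on shortcuts and preservers; see also
\cite{BHT}. Incidences and convexity were used by Suk and Tomon \cite{ST} to
build cover graphs of large chromatic number. The lattice constructions would
give the exponent $1/6$. We do better by rounding random lines to a coarser
lattice, giving up uniqueness of paths.

The upper bound takes most of the work. The idea is to find a partial order
on the points for which each line runs inside many small sets, called slabs,
that lie along the boundaries of up-sets or down-sets. If the lines are too
long then many of them must meet inside a common slab. Each such meeting
produces further slabs for the lines involved, and after a bounded number of
rounds we have more slabs than exist.

The reduction to points and lines is in Section \ref{Sred}, and
Theorem \ref{sparse} is proved in Section \ref{Slow}. Sections \ref{Sind} and
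\ref{Sord} prepare for the upper bound, whose proof is completed in
Section \ref{Spf}. Section \ref{Sq} mentions two questions.

\mn
{\em Usage.} We write $[n]$ for $\{1,\ldots,n\}$ and $\Gamma(v)$ for the
neighborhood of $v$. The logarithm $\log$, entropy $H$ and mutual information
$I$ are to base 2. For a vector $X$ and a set of indices $S$, the restriction
of $X$ to $S$ is $X_S$.

\section{Reduction to points and lines}\label{Sred}

A {\em system} consists of a finite, linearly ordered set $(U,<)$ of
{\em points} and an indexed family $L$ of subsets of $U$, the {\em lines},
any two of which have at most one common point. A {\em flag} is a pair
$(\ell,u)$ with $u\in\ell\in L$, and the {\em degree} of a point is the
number of lines containing it.

A {\em cut} of $\ell$ is a number $i\in\{0,\ldots,|\ell|\}$. It declares the
first $i$ points of $\ell$ {\em lower} and the rest {\em upper}, and it
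{\em separates} each lower point from each upper one. Given a
{\em cut vector}, meaning a cut for each line, we direct the edge $u\ell$ of
the incidence graph towards $\ell$ if $u$ is lower and towards $u$ otherwise.
This orientation is acyclic. We call the cut vector {\em valid} if it gives a
diagram orientation.

A {\em step} is a pair $u<v$ of points of some line that are separated by its
cut. The ends of an edge $u\ell$ are joined by a longer directed path
precisely when a chain of steps joins $u$ to a second point of $\ell$ that is
on the same side of the cut and nearer to it. So validity is equivalent to
the following.
\begin{itemize}
\item[(V)] If $u_0<\cdots<u_k$, where $k\ge1$ and each $u_{i-1}<u_i$ is a
step, and if $u_0,u_k\in\ell$, then the cut of $\ell$ separates $u_0$ from
$u_k$.
\end{itemize}
The restriction of a diagram orientation to a subgraph is a diagram
orientation, so validity is preserved when lines or flags are deleted.

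\begin{Lemma}\label{red}
There is a system with at most $n$ lines, at most $3n/\log^6n$ points, and
at least $2^{-O(n\log\log n)}f(n)$ valid cut vectors.
\end{Lemma}

\begin{proof}
Let $G$ be a graph on an $n$-set $V$ with $f(n)$ diagram orientations. In
such an orientation a 4-cycle has two edges in each direction, so any three
of its edges determine the fourth. The orientation is therefore determined by
its restriction to a maximal $C_4$-free spanning subgraph, and we may assume
that $G$ is $C_4$-free.

Fix a diagram orientation and a linear extension $<$ of it. For $U\sub V$ and
$v\notin U$, let $v^-$ and $v^+$ be the nearest members of $\Gamma(v)\cap U$
below and above $v$, with the values $-\infty$ and $+\infty$ if these do not
exist. For adjacent $v,v'\notin U$, say $v'$ is {\em near} $v$ if
$v^-<v'<v^+$. Let $\delta=\log^{-6}n$ and put each vertex in $U$
independently with probability $\delta$. The $i$th neighbor above (or below)
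$v$ is then near $v$ with probability at most $(1-\delta)^i$. By Markov's
inequality there is a $U$ of size at most $3\delta n$ for which there are at
most $6n/\delta$ pairs $(v,v')$ with $v'$ near $v$. We now specify the
orientation by choosing:

\mn
(i) $U$ and its order;

\mn
(ii) the directions of the edges between $U$ and $V\sm U$;

\mn
(iii) for each $v\notin U$, the set
$E_v=\{w\in\Gamma(v)\sm U: w^+\ge v^+,\ w^-<v\}$;

\mn
(iv) the directions of the edges $vw$ with $w\in E_v$.

\mn
This is enough. Any other edge of $G-U$ can be written $vw$ with
$w^+\ge v^+$ and $w\notin E_v$, and then $v<w^-<w$.

There are $2^{O(n)}$ choices in (i). The choice in (ii) is a valid cut vector
for the system with lines $\Gamma(v)\cap U$ ($v\notin U$), and it determines
all the $v^{\pm}$. Given these, $E_v$ is determined by its size, since it
consists of those $w\in\Gamma(v)\sm U$ with $w^+\ge v^+$ for which $w^-$ is
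smallest. If $w\in E_v$ then $v$ is near $w$, so $\sum|E_v|\le 6n/\delta$.
Thus there are $O(1/\delta)^n$ choices in (iii) and, by (\ref{acyc}), also in
(iv). The lemma follows on taking the choice in (i) that allows the most
choices in (ii).
\end{proof}

\section{Proof of Theorem \ref{sparse}}\label{Slow}

\begin{Lemma}\label{cons}
As $T\to\infty$, there is a graph with $n'=(1+o(1))T^{17/3}\log^5T$ vertices,
at most $Tn'$ edges, and at least $T^{(1-o(1))n'}$ diagram orientations.
\end{Lemma}

\noindent
This gives Theorem \ref{sparse}. The upper bound is (\ref{acyc}). For the
lower bound let $T=\lfloor d/\log d\rfloor$, so that $n'=o(n)$, and take
$\lfloor n/n'\rfloor$ disjoint copies of the graph in the lemma together with
some isolated vertices.

\begin{proof}[Proof of Lemma \ref{cons}]
Set
\[
\lambda=\log T,\quad q=\lambda\sqrt T,\quad c=T^{1/3},\quad
K=T^3q^4/c,\quad m=\lfloor\lambda TK\rfloor\sim T^{17/3}\lambda^5.
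\]
For $a\in\mathbb R^2$ define a linear function on
$\mathbb R\times\mathbb R^2\times\mathbb R$ by
\[
\psi_a(t,x,y)=y-2a\cdot x+t|a|^2.
\]
Choose $m$ triples $\ell=(a,p,h)$ uniformly and independently from
$[0,q]^2\times[0,Tq]^2\times[0,Tq^2]$. We call these lines, and call $a$ the
{\em direction} of $\ell$. For each {\em time} $t\in[T]$ let
$\ell(t)=(t,x,y)$, where $x=\lfloor p+ta\rfloor$ (coordinatewise) and $y$ is
the multiple of $c$ for which
\[
h\le\psi_a(t,x,y)<h+c.
\]
Let $U$ be the set of possible values of $\ell(t)$, ordered by time with ties
broken arbitrarily. Since $x\in[0,2Tq]^2$ and $y=O(Tq^2)$, we have
$|U|=O(TK)=o(m)$.

Given its direction, a line passes through a specified point with probability
at most $1/K$. So the expected number of lines through a specified point with
direction within distance $k$ of a specified vector is at most
\begin{equation}\label{cap}
\pi k^2m/(q^2K)\le \pi k^2/\lambda.
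\end{equation}

Next suppose that $\ell'$ has direction $a'$, and that $u=\ell'(t)$ and
$u'=\ell'(t+s)$ with $s\ge1$. The $x$-coordinates of these points differ by
$sa'+e$ for some $e$ with $|e|<2$. From $u$ to $u'$, then, the function
$\psi_a-\psi_{a'}$ increases by $s|a'-a|^2+2(a'-a)\cdot e$, while $\psi_{a'}$
changes by less than $c$. Using $4k\le k^2/2+8$ and $c\ge8$, we get
\begin{equation}\label{conv}
\psi_a(u')-\psi_a(u)\ge s|a'-a|^2/2-2c\qquad\forall a\in\mathbb R^2.
\end{equation}

Say $\ell$ {\em keeps} $\ell(t)$ if no other line through this point has
direction within distance 3 of that of $\ell$. By (\ref{cap}), this has
probability $1-o(1)$. Two lines passing through the same two points have
directions within distance $2\sqrt2<3$. So we obtain a system by regarding
each line as the set of points that it keeps.

Now choose $\tau_\ell\in[T]$ uniformly and independently for each $\ell$, and
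cut $\ell$ between the times $\tau_\ell$ and $\tau_\ell+1$. Say $\ell$, with
direction $a$, is {\em spoiled} if there are two other lines $\ell',\ell''$,
with directions $a',a''$, and a strictly increasing or strictly decreasing
sequence of times $t_0,t_1,t_2$, such that:

\mn
(i) $\ell(t_0)=\ell'(t_0)$ and $\ell'(t_1)=\ell''(t_1)$;

\mn
(ii) $\ell'$ is cut between $t_0$ and $t_1$, and $\ell''$ is cut between
$t_1$ and $t_2$;

\mn
(iii) $|a'-a|\ge1$, and both $|t_1-t_0|\,|a'-a|^2$ and
$|t_2-t_1|\,|a''-a|^2$ are at most $70c$.

\mn
To bound the probability of this, note that $s:=|t_1-t_0|\le70c$. We may take
$s':=|t_2-t_1|$ as small as the cut of $\ell''$ allows, and then $t_1$ and
$t_2$ determine $\tau_{\ell''}$. By (\ref{cap}), the probability that $\ell$
is spoiled is at most
\[
2T\Big(\sum_{s\le70c}\frac{70\pi c}{\lambda s}\cdot\frac sT\Big)
\Big(\sum_{s'\le T}\frac{70\pi c}{\lambda s'}\cdot\frac1T\Big)
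=O\Big(\frac{c^3}{\lambda T}\Big)=o(1).
\]

We assert that the cuts of the unspoiled lines are valid. Suppose instead
that, using only such lines, (V) fails for $\ell$ and $u_0<\cdots<u_k$. Let
$a$ be the direction of $\ell$. Let the $i$th step take time $s_i$ and lie on
$\ell_i$, with direction $a_i$. The positions of the cuts show that
$\ell,\ell_1,\ldots,\ell_k$ are distinct. In particular $k\ge2$, and
consecutive lines in this list have directions at distance at least 3.
Summing (\ref{conv}) and using $\psi_a(u_k)-\psi_a(u_0)<c$ gives
\[
\sum_{i=1}^k s_i|a_i-a|^2\le(4k+2)c\le5kc.
\]
If $k\le3$, then $\ell_1$ and $\ell_2$ spoil $\ell$. If $k\ge4$ then, since
$\lfloor k/4\rfloor\ge k/7$, some four consecutive terms of the sum add up to
at most $35c$. Among these four indices let $i$ be one with $s_i$ largest.
For each of the others, say $j$, we have
\[
s_j|a_j-a_i|^2\le2s_j|a_j-a|^2+2s_i|a_i-a|^2\le70c.
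\]
The four indices include either $i+1,i+2$ or $i-1,i-2$, so $\ell_i$ is
spoiled. This proves the assertion.

Finally, call $\ell$ {\em good} if it is unspoiled and keeps
$\ell(\tau_\ell)$. The expected number of lines that are not good is $o(m)$.
So we may fix the lines in such a way that at least half of the $T^m$ vectors
$\tau$ make $(1-o(1))m$ lines good. Some set $A$ of this size is then the set
of good lines for at least $2^{-m-1}T^m$ vectors $\tau$, and these have at
least $2^{-m-1}T^{|A|}$ different restrictions to $A$. Each restriction gives
a diagram orientation of the incidence graph of $U$ and $A$. The orientations
are distinct, since $\tau_\ell$ is the time of the last lower point of
$\ell$.
\end{proof}

\section{Nearly independent cuts}\label{Sind}

We turn to the upper bound in Theorem \ref{main}. If it is false, then there
are constants $\gamma>1/4$ and $\eta>0$, with $\gamma+5\eta\le1$, such that
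\begin{equation}\label{false}
f(n)\ge n^{(\gamma+5\eta)n}
\end{equation}
for infinitely many $n$. From here through Section \ref{Spf}, $n$ tends to
infinity through these values, and implied constants may depend on $\gamma$
and $\eta$.

Set $\eps=4-1/\gamma>0$ and $J=2\lceil3/\eps\rceil+1$. By Ramsey's theorem
there is an $R$ such that every 2-coloring of the pairs from an $R$-set has a
monochromatic $(J+1)$-set. Let $r=10R^2$, and let $T$ be the least multiple
of $r$ that is at least $n^\gamma$. Then
\begin{equation}\label{nT}
n\le T^{4-\eps}.
\end{equation}

Our first task is to make the cuts nearly uniform and independent. We do this
by conditioning on a random set of coordinates, a device due to Montanari
\cite{Mon} and to Raghavendra and Tan \cite{RT}.

\begin{Lemma}\label{free}
There is a system $(U,L)$, with $N$ points and $m$ lines, such that

\mn
{\rm (i)} $n/\log^4n\le m\le n$ and $N=O(m/\log^2n)$;

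\mn
{\rm (ii)} each line has $T+1$ points, and each point has degree at most
$D:=T\lceil\log^2n\rceil$;

\mn
{\rm (iii)} there is a random $Y\in[T]^L$, which is always a valid cut
vector, with
\[
H(Y_\ell\mid Y_{L-\ell})\ge\log T-1/\log n\qquad\forall\ell\in L.
\]
\end{Lemma}

\begin{proof}
Let $X$ be a uniformly chosen valid cut vector of the system in
Lemma \ref{red}. By (\ref{false}), $H(X)\ge(\gamma+4\eta)n\log n$. Give the
lines independent uniform labels from $[0,1]$, let $S_p$ be the set of lines
with labels less than $p$, and put
\[
h(p)=\sum_\ell\E\, H(X_\ell\mid X_{S_p-\ell}),
\]
the expectation being over the labels. Then $h$ is nonincreasing,
$0\le h\le n\log n$, and $\int_0^1h=H(X)$ by the chain rule. So
$h(\eta)\ge(\gamma+3\eta)n\log n$. Let $\delta=\log^{-3}n$, and choose
$p\le\eta-\delta$ with $h(p)-h(p+\delta)=O(\delta n\log n)$.

Let $L_0=S_p$ and $L_1=S_{p+\delta}\sm S_p$. Until further notice we
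condition on $Z=(L_0,L_1,X_{L_0})$, except that $\E$ includes the average
over $Z$. With this convention,
\begin{align}
\E\sum_{\ell\in L_1}H(X_\ell)&=\delta h(p)\ge(\gamma+3\eta)\delta n\log n,
\label{ent}\\
\E\sum_{\ell\in L_1}I(X_\ell;X_{L_1-\ell})&=\delta(h(p)-h(p+\delta))
=O(\delta^2n\log n).\label{inf}
\end{align}

For $\ell\in L_1$, call a value of $X_\ell$ {\em light} if it is neither $0$
nor $|\ell|$ and has probability at most $n^{-\gamma-\eta}$. Let $q_\ell$ be
the probability that $X_\ell$ is light. Then
$H(X_\ell)\le(\gamma+\eta+q_\ell)\log n+2$, so (\ref{ent}) and
$\E|L_1|\le\delta n$ give
\begin{equation}\label{light}
\E\sum_{\ell\in L_1}q_\ell\ge(2\eta-o(1))\delta n.
\end{equation}
Put $\rho_\ell=q_\ell/T-n^{-\gamma-\eta}$. If $\rho_\ell\le0$, let
$Y_\ell=0$. Otherwise go through the light values in increasing order,
closing a class as soon as its probability reaches $\rho_\ell$. Each class
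has probability less than $q_\ell/T$, so we can form $T$ classes
$C_1,\ldots,C_T$. If $X_\ell\in C_i$, use an independent coin to set
$Y_\ell=i$ with probability $\rho_\ell/\Pr(X_\ell\in C_i)$. In all other
cases set $Y_\ell=0$. Thus $Y_\ell$ is uniform on $[T]$ given that it is not
0. Retain only the last point of $\ell$ and the points in positions
$\min C_1,\ldots,\min C_T$. When $Y_\ell\ne0$, the cut that $X_\ell$ induces
on these $T+1$ points is $Y_\ell$.

Let $L_2=\{\ell\in L_1:Y_\ell\ne0\}$. By (\ref{light}),
$\E|L_2|\ge\eta\delta n$. For $\ell\in L_2$, let $\Delta_\ell\ge0$ be the
value of $\log T-H(Y_\ell\mid Y_{L_2-\ell})$ when we condition on the value
of $L_2$ as well. Given $Z$, the expectation of
$\Delta_\ell{\bf 1}_{\{\ell\in L_2\}}$ is
\[
\Pr(Y_\ell\ne0)\,I(Y_\ell;Y_{L_1-\ell}\mid Y_\ell\ne0)
\le I(Y_\ell;Y_{L_1-\ell})\le I(X_\ell;X_{L_1-\ell}).
\]
So by (\ref{inf}) the expected number of $\ell\in L_2$ with
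$\Delta_\ell>1/\log n$ is $o(\delta n)$. We may therefore fix $Z$ and $L_2$
so that $L:=\{\ell\in L_2:\Delta_\ell\le1/\log n\}$ has size
$m\ge n/\log^4n$. The lines of $L$, with the conditional law of $Y_L$,
satisfy (iii).

It remains to bound the degrees. Replace each point of degree $k$ by
$\lceil k/D\rceil$ copies, consecutive in the order, and share out its lines
among the copies, at most $D$ to each. This preserves (V). The number of
points is now at most $3n/\log^6n+m(T+1)/D=O(m/\log^2n)$.
\end{proof}

From now on we work with this system. We will often use
\[
T<N=o(m),\qquad ND=O(mT).
\]
If the points of $\ell$ are $u_0<\cdots<u_T$, we identify the cut $i\in[T]$
with the {\em gap} $(u_{i-1},u_i)$. Divide the gaps into $r$ {\em blocks},
each of $T/r$ consecutive gaps. Say $u_i$ is {\em late} on $\ell$ if
$i\ge T/r$, and say $u_i,u_j$ are {\em far} if $|i-j|\ge2T/r$. Thus a cut in
the first block never separates two late points, while for two far points
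there is a block all of whose cuts separate them.

Call a flag $(\ell,u)$ a {\em corner} if there are $u'\in\ell$ and
$b\notin\ell$ such that $u$ is strictly between $u'$ and $b$, the points
$u,b$ are far on some line $\ell'$, and the points $u',b$ are both late on
some line $\ell''$.

\begin{Lemma}\label{corner}
There are $o(mT)$ corners.
\end{Lemma}

\begin{proof}
Fix $\ell$. For a corner $(\ell,u)$, with $u',b,\ell',\ell''$ as above,
{\em mark} the gap of $\ell$ next to $u$ on the side of $u'$. The lines
$\ell,\ell',\ell''$ are distinct. If $\ell$ is cut at the marked gap, $\ell'$
is cut between $u$ and $b$, and $\ell''$ is cut in its first block, then (V)
fails for $\ell''$.

By Lemma \ref{free}(iii) and Pinsker's inequality, replacing any one
coordinate of $Y$ by an independent uniform element of $[T]$ changes the law
of $Y$ by $o(1)$ in total variation. In particular the event just described
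for $\ell'$ and $\ell''$ has probability at least $r^{-2}-o(1)$. If a
fraction $\theta$ of the gaps of $\ell$ are marked, then making this
replacement at $\ell$ gives an invalid vector with probability at least
$\theta(r^{-2}-o(1))$. Since $Y$ is always valid, $\theta=o(1)$. Each gap is
marked by at most two corners.
\end{proof}

\section{An order on the points}\label{Sord}

For a map $\vp:U\to U$ we write $Q(v)=\vp^{-1}(\vp(v))$ for the {\em fiber}
containing $v$. Given also a partial order $\preceq$ on $U$, with strict part
$\prec$, call $(a,z)\in U\times U$ {\em thin} if
\[
\vp(a)\preceq z\quad\mbox{and}\quad a\not\prec\vp(z).
\]
One should think of $\vp(v)$ as lying slightly below $v$, so that a thin pair
is on the verge of being comparable. The next lemma collects everything that
we will need from the cuts.

\begin{Lemma}\label{order}
There are a partial order $\preceq$ on $U$, a map $\vp:U\to U$ with
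$\vp(v)\preceq v$ for all $v$, a set $L^*$ of $\Omega(m)$ lines, and for each
$\ell\in L^*$ a set $\ell^*$ of between $T/2$ and $T$ late points of $\ell$,
such that

\mn
{\rm (a)} there are $o(m^2/T)$ thin pairs,

\mn
and for all $\ell\in L^*$ and $a,v\in\ell^*$,

\mn
{\rm (b)} if $a<v$ are far, then $a\prec v$ and $a\not\prec\vp(v)$;

\mn
{\rm (c)} $|Q(v)|\ge(T/2)|Q(v)\cap\ell|$;

\mn
{\rm (d)} $(\ell,v)$ is not a corner.
\end{Lemma}

The proof uses a theorem of Karpovsky and Milman \cite{KM}. Say that
${\cal F}\sub[r]^B$ {\em shatters} $S\sub B$ if its projection to $[r]^S$ is
onto. The theorem says that if ${\cal F}$ shatters no set of size greater
than $s$, then
\begin{equation}\label{KM}
|{\cal F}|\le\sum_{i\le s}\binom{|B|}{i}(r-1)^{|B|-i}
=r^{|B|}\Pr({\rm Bin}(|B|,1/r)\le s).
\end{equation}
The map $\vp$ will be chosen by the minimum-element sampling of Cohen
\cite{Cohen} and Broder \cite{Broder}.

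\begin{proof}[Proof of Lemma \ref{order}]
Partition $L$ into sets $A$ and $B$, each of size at least $m/3$, so that
every point of degree at least $T$ has at least a third of its lines in $A$.
A random partition will do.

\mn
{\em Fixing the cuts on $A$.}
For a map $\psi$ from $U$ to $[n]$ or to $U$, let $E(\psi)$ be the set of
gaps of lines of $A$ at whose two ends $\psi$ takes different values. For
$\psi:U\to[n]$, say the $i$th gap of a line $u_0<\cdots<u_T$ is {\em sorted}
if $\psi(u_s)\le\psi(u_t)$ whenever $s<i\le t$, and let $E'(\psi)$ consist of
the sorted gaps in $E(\psi)$. If $i<i'<i''$ are gaps of one line belonging to
$E'(\psi)$, then $\psi(u_i)\le\psi(u_{i''-1})<\psi(u_{i''})$. Hence
\begin{equation}\label{sorted}
|E'(\psi)|\le2m|\psi(U)|.
\end{equation}

Call $y\in[T]^A$ {\em typical} if every set $E$ of the form $E(\psi)$ or
$E'(\psi)$ satisfies
\[
\Big|\,|\{\ell\in A:y_\ell\in E\}|-|E|/T\,\Big|\le m/\log^{1/4}n.
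\]
There are at most $3n^N=2^{O(m/\log n)}$ such sets. By Hoeffding's
inequality, then, the fraction of $[T]^A$ that is not typical is at most
$2^{-m/\sqrt{\log n}}$. So
\[
|A|\log T-m/\log n\le H(Y_A)
\le1+|A|\log T-\Pr(Y_A\mbox{ not typical})\,m/\sqrt{\log n},
\]
and $Y_A$ is typical with probability $1-o(1)$. We also have
$H(Y_B\mid Y_A)\ge|B|\log T-m/\log n$. By Markov's inequality we can fix a
typical $y\in[T]^A$ having at least $2^{-2m/\log n}T^{|B|}$ extensions to
valid vectors in $[T]^L$.

\mn
{\em The order.}
For each of these extensions, record only the blocks containing the cuts of
the lines of $B$. This gives at least $2^{-o(m)}r^{|B|}$ elements of $[r]^B$.
By (\ref{KM}) and Chernoff's bound, they shatter some $S\sub B$ with
$|S|\ge|B|/(2r)$. In other words, $y$ has a valid extension that cuts the
lines of $S$ in any prescribed blocks.

Call a pair $u<v$ a {\em link} if it is a step of $y$ on a line of $A$, or if
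$u,v$ are far on a line of $S$. Let $\prec$ be the transitive closure of the
set of links. We assert that
\begin{equation}\label{cover}
\mbox{if $a,v$ are late on $\ell\in S$ and $a\prec z\prec v$, then $z\in\ell$.}
\end{equation}
Otherwise, take a chain of links from $a$ to $v$ through $z$, and let $x$ and
$x'$ be its nearest points on $\ell$ before and after $z$. These are late on
$\ell$ and are joined by a chain of links none of which lies on $\ell$. A
shortest such chain uses each line of $S$ at most once, since if two of its
links lie on the same line of $S$ then the start of the first and the end of
the second form a link. So $y$ has a valid extension in which all links of
this chain are steps and $\ell$ is cut in its first block. This contradicts
(V), and proves (\ref{cover}).

\mn
{\em The map $\vp$.}
Let $w=\lceil m/T\rceil$, and define the {\em level} of $v$ to be
\[
\sigma(v)=\Big\lfloor\frac{|\{x:x\preceq v\}|-|\{x:x\succeq v\}|}{w}\Big\rfloor.
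\]
This is nondecreasing with respect to $\preceq$, and
$|\sigma|\le N/w+1=O(T/\log^2n)$. Put
\[
P(v)=\{x\preceq v:\sigma(x)=\sigma(v)\},\qquad
g(v)=(1+\ln n)\sigma(v)+\ln|P(v)|.
\]
Take a uniformly random permutation of $U$, and let $\vp(v)$ be the first
member of $P(v)$ in this permutation. Then
\begin{equation}\label{hash}
v\prec v'\quad\Longrightarrow\quad\Pr(\vp(v)\ne\vp(v'))\le g(v')-g(v).
\end{equation}
Indeed, if the levels differ then $g(v')-g(v)\ge1$. If they agree, then
$P(v)\sub P(v')$ and the probability is
$1-|P(v)|/|P(v')|\le\ln(|P(v')|/|P(v)|)$.

The values of $\lfloor g\sqrt{\log n}\rfloor$ lie in an interval of length
$O(T/\sqrt{\log n})$. Let $\psi$ be a translate of this function with values
in $[n]$. By (\ref{sorted}), $|E'(\psi)|=o(mT)$. Each gap $y_\ell$ is sorted,
because $\psi$ is nondecreasing with respect to $\preceq$. Since $y$ is
typical, it follows that $\psi$ takes equal values at the two ends of
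$y_\ell$ for all but $o(m)$ of the lines $\ell\in A$. Across such a gap $g$
increases by less than $1/\sqrt{\log n}$. So by (\ref{hash}) we may fix the
permutation so that only $o(m)$ of the gaps $y_\ell$ are in $E(\vp)$. Using
once more that $y$ is typical, we obtain
\begin{equation}\label{Ephi}
|E(\vp)|=o(mT).
\end{equation}

We can now check (a). Since $\vp(v)\preceq v$ and these two points have the
same level,
\[
|\{x:x\succeq\vp(v),\ x\not\succeq v\}|+
|\{x:x\preceq v,\ x\not\preceq\vp(v)\}|<w.
\]
So each $a$ is the first entry of at most $w$ thin pairs $(a,z)$ with
$a\not\preceq z$. Similarly, allowing for $a=\vp(z)$, each $z$ is the second
entry of at most $w$ thin pairs with $a\preceq z$. The total is at most
$2wN=o(m^2/T)$.

\mn
{\em The sets $\ell^*$.}
Call a fiber {\em big} if it has at least $T$ points. No two gaps have the
same pair of ends, so at most $NT=o(mT)$ gaps have both ends in one fiber
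that is not big. With (\ref{Ephi}), this shows that all but $o(mT)$ of the
flags on lines of $A$ have their points in big fibers. The points of degree
less than $T$ are in $o(mT)$ flags, so by our choice of $A$ the same is true
of all but $o(mT)$ of the flags of the whole system.

Consider the flags $(\ell,v)$ with $Q(v)$ big. A fiber contains at most one
fixed point of $\vp$, so at most $ND/T=O(m)$ of these flags have $\vp(v)=v$.
At most $N$ others have $\vp(v)\in\ell$. Moreover, for a given $v$ the sets
$(Q(v)\cap\ell)\sm\{v\}$ are disjoint, so all but at most $T$ of the lines
through $v$ satisfy
\[
|Q(v)\cap\ell|\le1+|Q(v)|/T\le2|Q(v)|/T.
\]
In view of Lemma \ref{corner}, then, all but $o(mT)$ flags $(\ell,v)$ satisfy
(c), (d) and $\vp(v)\notin\ell$.

For $\ell\in S$, let $\ell^*$ consist of the late points $v$ of $\ell$ with
these three properties, and let $L^*=\{\ell\in S:|\ell^*|\ge T/2\}$. Then
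$|L^*|=|S|-o(m)=\Omega(m)$. In (b), the pair $a<v$ is a link. Also
$\vp(v)\notin\ell$ implies $\vp(v)\prec v$, and then (\ref{cover}) gives
$a\not\prec\vp(v)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Spf}

The lower bound was proved in Section \ref{Slow}. For the upper bound we show
that Lemma \ref{order} contradicts (\ref{nT}).

Color a pair $x<x'$ of points {\em red} if $\vp(x)\preceq\vp(x')$ and
{\em blue} otherwise. If $\ell\in L^*$, then $R$ points chosen uniformly and
independently from $\ell^*$ are pairwise far with probability at least
$1-\binom R2(8/r)>1/2$. By the choice of $R$ it follows that $\ell^*$ has
$\Omega(T^{J+1})$ monochromatic subsets of $J+1$ pairwise far points. After
discarding at most half of $L^*$, we may assume that there is one color such
that each $\ell^*$ has $\Omega(T^{J+1})$ such subsets of that color.

According to this color we define a transitive relation $\lt$ on $U$, sets
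$W(z),W'(z)\sub U$ for $z\in U$, and a meaning for the word {\em forward}:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & red & blue\\ \hline
$a\lt b$ & $\vp(a)\preceq\vp(b)$ & $b\preceq a$\\
$W(z)$ & $\{a:\vp(a)\preceq\vp(z),\ a\not\prec\vp(z)\}$
       & $\{a:z\preceq a,\ z\not\preceq\vp(a)\}$\\
$W'(z)$ & $W(z)$ & $W(\vp(z))$\\
forward & increasing in $<$ & decreasing in $<$
\end{tabular}
\end{center}
The $2N$ sets $W(z),W'(z)$ are the {\em slabs}. They are always counted by
their indices, that is, with multiplicity.

If $a$ is in $W(z)$ or $W'(z)$, then $(a,z)$ is thin in the red case and
$(z,a)$ is thin in the blue case. So by Lemma \ref{order}(a),
\begin{equation}\label{size}
\mbox{the sizes of the slabs sum to at most $m^2/T$.}
\end{equation}
The other property of slabs that we need is that
\begin{equation}\label{inherit}
\mbox{if $a$ and $b$ lie in a common slab and $a\lt b$, then $a\in W(b)$.}
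\end{equation}
To see this, note that every slab is equal as a set to some $W(z)$. In the
red case, $a\prec\vp(b)$ would give $a\prec\vp(z)$, since
$\vp(b)\preceq\vp(z)$. In the blue case, $b\preceq\vp(a)$ would give
$z\preceq\vp(a)$, since $z\preceq b$.

A {\em $k$-run} of $\ell\in L^*$ is a forward sequence $a_1,\ldots,a_k$ of
pairwise far points of $\ell^*$ with $a_1\lt\cdots\lt a_k$. For a constant
$k$ and $M=M(n)$, let ${\cal P}(k,M)$ be the following statement.
\begin{quote}
There is a constant $\alpha>0$ such that, for large $n$, there are at least
$\alpha m$ lines $\ell\in L^*$ for each of which at least $\alpha M$ slabs
contain $\alpha T^k$ or more $k$-runs of $\ell$.
\end{quote}

\begin{Lemma}\label{start}
${\cal P}(J,T^2)$ holds.
\end{Lemma}

\begin{proof}
Fix $\ell\in L^*$. List each of its $\Omega(T^{J+1})$ subsets of the chosen
color in forward order, as $a_1,\ldots,a_J,v$. In the red case the coloring
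gives $\vp(a_1)\preceq\cdots\preceq\vp(a_J)\preceq\vp(v)$, and
Lemma \ref{order}(b) gives $a_i\not\prec\vp(v)$. In the blue case
Lemma \ref{order}(b) gives $\vp(v)\preceq v\prec a_J\prec\cdots\prec a_1$,
and the coloring gives $\vp(v)\not\preceq\vp(a_i)$. In either case
$a_1,\ldots,a_J$ is a $J$-run, and it lies in $W'(z)$ for every $z\in Q(v)$.

There are $\Omega(T)$ points $v\in\ell^*$ each of which ends $\Omega(T^J)$ of
our lists. By Lemma \ref{order}(c), the union of their fibers has size
$\Omega(T^2)$.
\end{proof}

\begin{Lemma}\label{grow}
If $k\ge1$ and $M\ge T^2$, then ${\cal P}(k+2,M)$ implies
${\cal P}(k,MT^\eps)$.
\end{Lemma}

\begin{proof}
Take $m'\ge\alpha m$ lines as in ${\cal P}(k+2,M)$, and for each of them
select exactly $M'=\lceil\alpha M\rceil$ of the slabs promised there. Call
$(\ell,W,u)$ a {\em pivot} if $W$ is one of the slabs selected for $\ell$,
and $u$ is the $(k+1)$st term of at least $\alpha T^{k+1}/2$ of the
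$(k+2)$-runs of $\ell$ in $W$. Recall that $|\ell^*|\le T$. So each selected
pair $(\ell,W)$ is in at least $\alpha T/2$ pivots, and for each pivot
$(\ell,W,u)$:

\mn
(i) $W$ contains at least $\alpha T^k/2$ $k$-runs of $\ell$ all of whose
terms $a$ satisfy $a\lt u$;

\mn
(ii) there are at least $\alpha T/2$ points $b\in W$ for which $u,b$ is a
2-run of $\ell$.

\medskip
Let $\Pi\ge\alpha Tm'M'/2$ be the number of pivots, and put
$\mu=\Pi T/(2m^2)$. Then
\[
\mu=\Omega(T^2M/m),
\]
which tends to infinity since $M\ge T^2$ and $m\le T^{4-\eps}$. Call a pivot
$(\ell,W,u)$ {\em popular} if there are at least $\mu$ pivots with the same
$W$ and $u$. By (\ref{size}) at least half of the pivots are popular. Each
flag $(\ell,u)$ is in at most $M'$ pivots, so at least $\alpha Tm'/4$ flags
are in popular pivots. Hence there are at least $\alpha m'/8$ lines each
having at least $\alpha T/8$ such flags.

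Fix one of these lines, $\ell$, and for each such flag $(\ell,u)$ fix a
popular pivot $(\ell,W,u)$. Now choose, in turn: one of these points $u$; a
line $\ell'\ne\ell$ for which $(\ell',W,u)$ is a pivot; and a point $b$ as in
(ii) for the pivot $(\ell',W,u)$. The number of choices is at least
\begin{equation}\label{choices}
(\alpha T/8)(\mu-1)(\alpha T/2)=\Omega(T^4M/m)=\Omega(MT^\eps).
\end{equation}
If $a$ is a term of one of the runs in (i) for $(\ell,W,u)$, then $a,b\in W$
and $a\lt u\lt b$. So by (\ref{inherit}) the slab $W(b)$ contains at least
$\alpha T^k/2$ $k$-runs of $\ell$.

It remains to check that the choices counted in (\ref{choices}) give
different points $b$. Note that $b\notin\ell$, since $\ell'$ meets $\ell$
only in $u$. Suppose that $(u,\ell',b)$ and $(u',\ell'',b)$ are two of our
choices. If $u=u'$ then $\ell'=\ell''$. Otherwise, since runs go forward, $u$
and $u'$ are on the same side of $b$, and we may assume that $u$ is between
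$u'$ and $b$. But $u,b$ are far on $\ell'$ and $u',b$ are late on $\ell''$.
Thus $(\ell,u)$ is a corner, contrary to Lemma \ref{order}(d).
\end{proof}

Starting from Lemma \ref{start} and applying Lemma \ref{grow}
$\lceil3/\eps\rceil$ times, we arrive at ${\cal P}(1,T^5)$. This is
impossible, since there are only $2N\le n\le T^4$ slabs. So (\ref{false})
cannot hold for infinitely many $n$, and Theorem \ref{main} is proved.\qed

\section{Questions}\label{Sq}

The main remaining problem is to close the gap in Theorem \ref{main}.

\begin{question}
Does $\log f(n)/(n\log n)$ converge, and if so, to what?
\end{question}

\noindent
We have no reason to think that either $3/17$ or $1/4$ is the answer.

In the construction of Section \ref{Slow} we could only guarantee that a
fraction $2^{-O(n)}$ of the cut vectors are valid. One can ask instead for
systems in which all of them are. These are essentially the acyclic path
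systems of infinite bridge girth studied in \cite{BHT}. With $n$ points and
$n$ lines, the lattice examples have lines of size about $n^{1/6}$.

\begin{question}
Is $f(n)$ attained, up to a factor $n^{o(n)}$, by the incidence graph of a
system in which every cut vector is valid?
\end{question}

\noindent
By Theorem \ref{main}, a positive answer would require such systems to beat
the lattice examples by a power of $n$.

\end{document}
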